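\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\def\ldiv{\backslash}
\def\Z{\mathbb Z}
\def\W{\mathcal W}
\def\C{\mathcal C}
\def\V{\boldsymbol V}
\def\mlt#1{\mathrm{Mlt}(#1)}
\def\inn#1{\mathrm{Inn}(#1)}
\def\dis#1{\mathrm{Dis}(#1)}
\def\Ng#1{\mathrm{Ng}(\,#1\,)}
\def\Top#1{\mathrm{top}(#1)}

\begin{document}

\title{Higher commutator theory for loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fundamental theorem of Stanovsk\'y and Vojt\v{e}chovsk\'y, as sharpened by Barnes, describes the commutator of two normal subloops by means of inner mappings. We extend it to Bulatov's commutators of every arity, in arbitrary loops. Modulo nested commutators of smaller arity, a higher commutator is the normal subloop generated by iterated quotients of the three standard inner mappings. The recursion cannot be replaced by any finite set of terms. As an application, we give an explicit finite equational basis for $k$-supernilpotent loops, for every $k$.

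We also prove that a loop, finite or not, is supernilpotent if and only if its multiplication group is nilpotent. The respective classes $s$ and $c$ satisfy $c\le s\le 2^{c-1}$, and every such pair occurs.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{loop} is an algebra $(Q,1,\cdot,\ldiv,/)$ in which $1$ is a two-sided identity element, $a\ldiv b$ is the only solution of $ax=b$, and $b/a$ is the only solution of $xa=b$. Loops can be studied through the permutation groups generated by their translations, or as Mal'tsev algebras, through congruences and terms. The second approach supplies general definitions, such as the commutator of Freese and McKenzie \cite{FM}. These definitions quantify over all terms, so one would like to restate them in the language of the first approach.

For the binary commutator this was done by Stanovsk\'y and Vojt\v{e}chovsk\'y. Their fundamental theorem \cite[Theorem 2.1]{SV} turns generators of total inner mapping groups into generators of the commutator. They showed that ordinary inner mappings suffice under a finiteness condition, and Barnes \cite{Ba} proved that the standard inner mappings suffice in all loops; see also \cite[Theorem 2.1]{DV}.

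The binary commutator is the first of a sequence of \emph{higher commutators}, introduced by Bulatov \cite{Bu} and developed for Mal'tsev algebras by Aichinger and Mudrinski \cite{AM} and by Opr\v{s}al \cite{Op}. Higher commutators give rise to \emph{supernilpotency}, which in loops is stronger than central nilpotency. Two problems were posed in \cite[Section 10.3]{SV}: to calculate higher commutators in loops, and to characterize infinite supernilpotent loops.

Concerning the first problem, the general theory generates a higher commutator by the values of all absorbing polynomials \cite{AM}, and it provides an infinite equational basis for $k$-supernilpotency \cite{AMO}. A single finite supernilpotent loop is finitely based by a theorem of Vaughan-Lee \cite{VL}. For the variety of all $k$-supernilpotent loops, finite bases were sought in \cite{SV3} and found for $k\le 3$.

Concerning the second problem, Semani\v{s}inov\'a and Stanovsk\'y \cite{SS} proved that a $k$-supernilpotent loop has a $k$-nilpotent multiplication group. Using Wright's prime decomposition \cite{Wr}, they also showed that a \emph{finite} loop with nilpotent multiplication group is supernilpotent. They asked whether finiteness is needed, and whether the class of supernilpotency is bounded in terms of the class of the multiplication group \cite[Problems 1 and 2(2)]{SS}. The infinite case is listed as open in \cite{KM}, too.

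We solve both problems. Section \ref{Sc:summary} contains the definitions and the statements. For basic facts about loops we refer to \cite{Br2}.

\section{Summary of results}\label{Sc:summary}

\subsection*{Inner words and their derivatives}

For an element $x$ of a loop $Q$, put $L_x(y)=xy$, $R_x(y)=yx$ and $M_x(y)=y\ldiv x$. All $L_x$ and $R_x$ generate the \emph{multiplication group} $\mlt Q$. The stabilizer of $1$ in it is the \emph{inner mapping group} $\inn Q$, which is generated by
\[
 T_x=R_x^{-1}L_x,\qquad L_{x,y}=L_{xy}^{-1}L_xL_y,\qquad R_{x,y}=R_{yx}^{-1}R_xR_y.
\]
Allowing also the generators $M_x$, we get the \emph{total} multiplication group and the \emph{total} inner mapping group. A subloop is normal iff it is invariant under $\inn Q$, and the center $Z(Q)$ is the set of fixed points of $\inn Q$. We represent congruences by normal subloops throughout. The join of normal subloops is their product, and $\Ng{X}$ denotes the normal subloop generated by $X$. A bar indicates a tuple, tuples are multiplied coordinatewise, and $\bar b\in B$ means that all entries of $\bar b$ lie in $B$.

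We use the following terminology of \cite{SV}. A \emph{word} $W_{\bar x}$ is a formal product of symbols $L_t^{\pm1}$, $R_t^{\pm1}$, $M_t^{\pm1}$, where the subscripts are terms in $\bar x$. It is \emph{inner} for a variety $\V$ if $\V$ satisfies $W_{\bar x}(1)=1$. In that case its instances map every normal subloop of every $Q\in\V$ onto itself. A set $\W$ of inner words \emph{generates (total) inner mapping groups} in $\V$ if its instances generate the (total) inner mapping group of every $Q\in\V$.

We define the \emph{derivatives} of a word $W$ recursively, starting from the term $W_{\bar x}(z)$:
\[
 W_{\bar x}(z;\bar y_1,\dots,\bar y_n)=W_{\bar x\bar y_1}(z;\bar y_2,\dots,\bar y_n)\,/\,W_{\bar x}(z;\bar y_2,\dots,\bar y_n).
\]
The first derivative $W_{\bar x\bar y}(z)/W_{\bar x}(z)$ is the quotient used in \cite{SV}. Iterated quotients of a similar kind appear in Mostovoy's associator deviations \cite{Mo} and in the difference operator of \cite{AM}.

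\subsection*{Higher commutators}

Let $N$ be a finite linearly ordered set of \emph{directions}. An \emph{$N$-cube} in $Q$ is a family $u=(u_S)_{S\subseteq N}$ of elements of $Q$. The $N$-cubes form a loop under pointwise operations, and we identify elements of $Q$ with constant cubes. For $q\in Q$ and $I\subseteq N$, let $q^{[I]}$ be the cube with value $q$ at all $S\supseteq I$ and value $1$ elsewhere. We abbreviate $q^{[\{i\}]}$ to $q^{[i]}$.

Suppose that $N\neq\emptyset$ and that a normal subloop $A_i$ of $Q$ is given for every $i\in N$. Let
\[
 \Delta=\Delta(A_i;\,i\in N)=\langle\, x,\ a^{[i]};\ x\in Q,\ i\in N,\ a\in A_i\,\rangle .
\]
This is the loop of all cubes on which Bulatov's term condition is tested. Let $l$ be the last element of $N$. The \emph{commutator} $[A_i;\,i\in N]_Q$ is the smallest normal subloop $M$ of $Q$ such that the following holds for every $u\in\Delta$:
\begin{equation}\label{Eq:TC}
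 \text{if $u_S/u_{S\setminus\{l\}}\in M$ for all $S\subsetneq N$, then $u_N/u_{N\setminus\{l\}}\in M$.}
\end{equation}
We have $[A]_Q=A$, and $[A,B]_Q$ is the commutator of \cite{FM,SV}. The subscript $Q$ is often omitted. For $\emptyset\neq I\subseteq N$ with $N\setminus I=\{j_1,\dots,j_k\}$, we write
\[
 A_I=[A_i;\,i\in I],\qquad A_{N/I}=[A_I,A_{j_1},\dots,A_{j_k}].
\]

\begin{theorem}[Fundamental Theorem for Higher Commutators]\label{Th:Main}
Let $\V$ be a variety of loops, and let $\W$ generate inner mapping groups or total inner mapping groups in $\V$. Let $n\ge1$ and $N=\{0,\dots,n\}$. Then all normal subloops $A_0,\dots,A_n$ of every $Q\in\V$ satisfy
\begin{multline}\label{Eq:Main}
 [A_0,\dots,A_n]=\Ng{W_{\bar x}(a;\bar b_1,\dots,\bar b_n);\ W\in\W,\ \bar x\in Q,\ a\in A_0,\ \bar b_i\in A_i}\\
 \cdot\prod_{I\subseteq N,\ 2\le |I|\le n}A_{N/I}.
\end{multline}
More generally, if $\W$ is any set of inner words such that \eqref{Eq:Main} holds throughout $\V$ for $n=1$, then \eqref{Eq:Main} holds throughout $\V$ for every $n$.
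\end{theorem}

For $n=1$ the product is empty, and we recover the theorems of \cite{SV} and \cite{Ba}. For $n=2$ and normal subloops $A$, $B$, $C$, the product is $[[A,B],C]\,[[A,C],B]\,[[B,C],A]$. In general, the right hand side involves only commutators with at most $n$ arguments. Hence the three words $T_x$, $L_{x,y}$, $R_{x,y}$ determine all higher commutators in all loops. The last assertion has the weakest possible hypothesis on $\W$, and it covers the pruned sets of \cite[Corollary 5.2]{SV}. The proof is in Section \ref{Sc:Proof}.

One would prefer a formula without recursion, and perhaps without the normal closure. It is known that the normal closure is needed for the standard words \cite[Section 7]{SV}. In Section \ref{Sc:Examples} we show that no other finite choice of terms removes either feature. Put
\[
 \Gamma_m(A)=[A,\dots,A]_Q\qquad(m\text{ arguments}).
\]
For a set $\mathcal T$ of terms $t(\bar y,\bar x)$, let $\mathcal T(A,Q)=\{t(\bar a,\bar x);\ t\in\mathcal T,\ \bar a\in A,\ \bar x\in Q\}$.

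\begin{theorem}\label{Th:NoTerms}
Let $\mathcal T$ be a finite set of loop terms.
\begin{enumerate}
\item[(i)] There are a finite loop $Q$ and $A\unlhd Q$ such that $[A,A]\ne\langle\mathcal T(A,Q)\rangle$.
\item[(ii)] For every $n\ge2$ there are a finite loop $Q$ and $A\unlhd Q$ such that $\Gamma_{n+1}(A)\ne\Ng{\mathcal T(A,Q)}$.
\end{enumerate}
\end{theorem}

\subsection*{Identities for supernilpotent loops}

A normal subloop $A$ is \emph{$k$-supernilpotent in $Q$} if $\Gamma_{k+1}(A)=1$, and the least such $k$ is its \emph{class of supernilpotency}. For $A=Q$ we speak of a $k$-supernilpotent loop. In this case the recursion can be unrolled into finitely many terms.

Let $\C_1$ consist of a single variable. For $m\ge2$, let $\C_m$ consist of all terms
\[
 W_{\bar x}(c_0;\bar c_1,\dots,\bar c_n),\qquad W\in\{T_x,L_{x,y},R_{x,y}\},\quad c_0\in\C_{j_0},\quad \bar c_i\in\C_{j_i},
\]
where $1\le n<m$, $1\le j_i<m$ and $j_0+\dots+j_n\ge m$. Every substituted term is written in its own new variables. Up to renaming of variables, $\C_m$ is finite.

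\begin{theorem}\label{Th:Basis}
In every loop $Q$, the normal subloop $\Gamma_m(Q)$ is generated, as a normal subloop, by the values of the terms from $\C_m$. In particular, the identities $c=1$, $c\in\C_{k+1}$, form a finite equational basis for $k$-supernilpotent loops relative to the loop axioms.
\end{theorem}

This is proved in Section \ref{Sc:Basis}.

\subsection*{Supernilpotency and the multiplication group}

For $A\unlhd Q$, let $\dis A$ be the normal subgroup of $\mlt Q$ generated by all $L_xL_y^{-1}$ and $R_xR_y^{-1}$ with $x/y\in A$. It is an analog of the relative displacement groups of quandles \cite{BS}. Note that $\dis Q=\mlt Q$.

\begin{theorem}\label{Th:Mlt}
Let $A\ne1$ be a normal subloop of a loop $Q$, and let $D=D_1\ge D_2\ge\cdots$ be the lower central series of $D=\dis A$. Write $D_m(1)$ for the orbit of $1$ under $D_m$.
\begin{enumerate}
\item[(i)] For every $m\ge1$, we have $D_m(1)\subseteq\Gamma_m(A)\subseteq D_{1+\lceil\log_2m\rceil}(1)$.
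\item[(ii)] $A$ is supernilpotent in $Q$ if and only if $D$ is nilpotent. The respective classes $s$ and $c$ then satisfy
\[
 c\le s\le 2^{c-1}.
\]
In particular, $Q$ is supernilpotent if and only if $\mlt Q$ is nilpotent.
\item[(iii)] For every prime $p$ and all integers $1\le c\le s\le2^{c-1}$, some loop of $p$-power order has class of supernilpotency $s$ and multiplication group of class $c$.
\end{enumerate}
\end{theorem}

For $A=Q$, the inequality $c\le s$ is the theorem of \cite{SS} mentioned above. That paper also reports $34$ loops of order $8$ with $c=3$ and $s>3$; by (ii), they all have $s=4$. We prove (i) and (ii) in Section \ref{Sc:Mlt}, and (iii) in Section \ref{Sc:Examples}.

\section{Cubes}\label{Sc:Cubes}

This section adapts known tools to loops. The description of the commutator in Lemma \ref{Lm:Top} is due to Opr\v{s}al \cite{Op}, and Lemma \ref{Lm:NF} is a version of the decomposition of terms into commutator terms, cf.\ \cite[Chapter 14]{FM}.

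\subsection{Differences}

Let $N=\{i_1<\dots<i_m\}$. For $i\in N$ and an $N$-cube $u$, define cubes $\pi_iu$, $\partial_iu$ and an element $\partial u\in Q$ by
\[
 (\pi_iu)_S=u_{S\setminus\{i\}},\qquad \partial_iu=u/\pi_iu,\qquad \partial u=(\partial_{i_1}\cdots\partial_{i_m}u)_N .
\]
The mappings $\pi_i$ are commuting idempotent endomorphisms of the loop of cubes. Hence $\pi_i\partial_j=\partial_j\pi_i$ and $\pi_i\partial_iu=1$.

\begin{lemma}\label{Lm:Diff}
Let $u$, $v$ be $N$-cubes and $i\in N$.
\begin{enumerate}
\item[(i)] $\partial_{i_1}\cdots\partial_{i_m}u=(\partial u)^{[N]}$.
\item[(ii)] If $u_S=v_S$ for all $S\ne N$ and $\partial u=\partial v$, then $u=v$.
\item[(iii)] If $\pi_iu=u$, then $\partial u=1$.
\item[(iv)] If $\pi_iu=1$, then $\partial u=\partial u'$, where $u'$ is the $(N\setminus\{i\})$-cube given by $u'_S=u_{S\cup\{i\}}$. In particular, $\partial q^{[N]}=q$.
\end{enumerate}
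\end{lemma}
\begin{proof}
Every $\pi_j$ sends the left hand side of (i) to $1$, so this cube is trivial at all $S\ne N$. For (ii), fix the values $u_S$ with $S\neq N$. Then $u_N\mapsto\partial u$ is a composition of right divisions by fixed elements, hence injective. The hypotheses of (iii) and (iv) are preserved by every $\partial_j$. In (iii) the operator $\partial_i$ therefore yields $1$. In (iv) it acts as the identity, while the other $\partial_j$ commute with $u\mapsto u'$.
\end{proof}

A \emph{box} is a cube of the form $(\cdots((x\,b_1^{[1]})\,b_2^{[2]})\cdots)\,b_n^{[n]}$. Its restrictions to the sets containing $1$ and to the sets avoiding $1$ are boxes in the remaining directions, based at $xb_1$ and $x$, respectively. By induction on $n$, we get for $N=\{1,\dots,n\}$ that
\begin{equation}\label{Eq:Box}
 W_{\bar x}(a;\bar b_1,\dots,\bar b_n)=\partial\, W_{\bar u}(a),\qquad\text{where }\bar u=(\cdots(\bar x\,\bar b_1^{[1]})\cdots)\,\bar b_n^{[n]}.
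\end{equation}

A polynomial whose variables are divided into tuples is \emph{absorbing} if it takes the value $1$ whenever one of the tuples is $\bar 1$. For an inner word $W$ and fixed $\bar x$, the derivative $W_{\bar x}(z;\bar y_1,\dots,\bar y_n)$ is absorbing in $z,\bar y_1,\dots,\bar y_n$, by \eqref{Eq:Box} and Lemma \ref{Lm:Diff}(iii).

\subsection{Stable subloops}

A subloop $K$ of the loop of $N$-cubes is \emph{stable} if $\pi_iK\subseteq K$ for all $i$. Then $K$ is closed under every $\partial_i$, so Lemma \ref{Lm:Diff} gives
\[
 \Top K:=\{q\in Q;\ q^{[N]}\in K\}=\{\partial u;\ u\in K\}.
\]
The generators of $\Delta$ show that $\Delta$ is stable. List the subsets of $N$ as $I_1=\emptyset,I_2,\dots,I_r=N$ by nondecreasing size, with the singletons in increasing order.

\begin{lemma}\label{Lm:NF}
Every element $u$ of a stable subloop $K$ has a \emph{normal form}
\[
 u=(\cdots(q_1^{[I_1]}q_2^{[I_2]})\cdots)\,q_r^{[I_r]}
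\]
in which all factors $q_j^{[I_j]}$ belong to $K$.
\end{lemma}
\begin{proof}
Suppose that the product $v\in K$ of the first $j-1$ factors agrees with $u$ at $I_1,\dots,I_{j-1}$, where $v=1$ if $j=1$. Then $w=v\ldiv u\in K$ is trivial at all proper subsets of $I_j$. Put $q_j=w_{I_j}$. Applying all $\pi_i$ with $i\notin I_j$ to $w$, we obtain $q_j^{[I_j]}\in K$. The cube $vq_j^{[I_j]}$ agrees with $u$ at $I_1,\dots,I_j$.
\end{proof}

\begin{lemma}\label{Lm:Top}
We have $A_N=\Top\Delta$. More generally, $A_I=\{q\in Q;\ q^{[I]}\in\Delta\}$ for every $\emptyset\ne I\subseteq N$.
\end{lemma}
\begin{proof}
The subloop $M=\Top\Delta$ is invariant under $\inn Q$, because $\Delta$ contains the constant cubes. If $u\in\Delta$ satisfies the premise of \eqref{Eq:TC}, then $w=\partial_lu$ is congruent to $(w_N)^{[N]}$ modulo $M$. So $w_N$ is congruent to $\partial w\in M$, and \eqref{Eq:TC} holds. Conversely, the cubes $u=q^{[N]}\in\Delta$ show that every normal subloop satisfying \eqref{Eq:TC} contains $M$.

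For general $I$, the cubes of $\Delta$ fixed by all $\pi_i$, $i\notin I$, form the image of $\Delta$ under the product of these $\pi_i$. This image is a copy of $\Delta(A_i;\,i\in I)$, and the first part applies to it.
\end{proof}

\begin{lemma}[\cite{AM}]\label{Lm:HC}
Higher commutators in loops have the following properties.
\begin{enumerate}
\item[(i)] $A_N$ is monotone and symmetric in its arguments, and $A_N\subseteq A_I$ for $\emptyset\neq I\subseteq N$.
\item[(ii)] A surjective homomorphism maps $A_N$ onto the commutator of the images of the $A_i$.
\item[(iii)] If a polynomial $p(\bar y_i;\,i\in N)$ is absorbing and $\bar a_i\in A_i$, then $p(\bar a_i;\,i\in N)\in A_N$.
\item[(iv)] $A_{N/I}\subseteq A_N$ for $\emptyset\neq I\subseteq N$.
\item[(v)] The commutator distributes over arbitrary joins in each argument.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma \ref{Lm:Top}. Monotonicity and symmetry are then clear. Restriction to the sets containing $N\setminus I$ maps $\Delta$ into $\Delta(A_i;\,i\in I)$, which completes (i). Part (ii) follows from $A_N=\{\partial u;\ u\in\Delta\}$, and part (iii) from $p(\bar a_i^{[i]};\,i\in N)=p(\bar a_i;\,i\in N)^{[N]}$. Parts (iv) and (v) are the properties (HC8) and (HC7), established in \cite{AM} for all Mal'tsev algebras.
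\end{proof}

\section{Proof of the fundamental theorem}\label{Sc:Proof}

In this section $N=\{0,\dots,n\}$ and $\Delta=\Delta(A_0,\dots,A_n)$. We will show that $A_N$ vanishes as soon as a certain subloop of $\Delta$ is normal. Since $\Delta$ belongs to $\V$, its normal subloops can be recognized by the words of $\W$.

\subsection{Auxiliary lemmas}

We first locate the nested commutators inside $\Delta$.

\begin{lemma}\label{Lm:K}
For every $\emptyset\ne I\subseteq N$ there is a stable normal subloop $K_I$ of $\Delta$ such that
\begin{enumerate}
\item[(i)] $q^{[I]}\in K_I$ for all $q\in A_I$,
\item[(ii)] $u_S=1$ whenever $u\in K_I$ and $I\not\subseteq S$,
\item[(iii)] $\Top{K_I}=A_{N/I}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N'=\{*\}\cup(N\setminus I)$, $A_*=A_I$ and $\Delta'=\Delta(A_j;\,j\in N')$. For $S\subseteq N$, put $\sigma(S)=(S\setminus I)\cup\{*\}$ if $I\subseteq S$, and $\sigma(S)=S\setminus I$ otherwise. The rule $(\iota w)_S=w_{\sigma(S)}$ defines an injective homomorphism from $N'$-cubes to $N$-cubes. It preserves constants, and
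\[
 \iota(q^{[*]})=q^{[I]},\qquad \iota(q^{[j]})=q^{[j]}\ \ (j\in N\setminus I),\qquad \iota(q^{[N']})=q^{[N]}.
\]
Thus $\iota\Delta'\subseteq\Delta$ by Lemma \ref{Lm:Top}. Let $K'=\{w\in\Delta';\ \pi_*w=1\}$, a stable normal subloop of $\Delta'$, and put $K_I=\iota K'$. Properties (i) and (ii) are immediate, and $\Top{K_I}=\Top{\Delta'}=A_{N/I}$. The subloop $K_I$ is stable, because $\pi_iK_I=1$ for $i\in I$ and $\pi_j\iota=\iota\pi_j$ for $j\in N\setminus I$.

It remains to prove normality. For $u\in\Delta$, define an $N'$-cube $u'$ by $u'_T=u_{(T\setminus\{*\})\cup I}$. The homomorphism $u\mapsto u'$ sends the generators of $\Delta$ into $\Delta'$, so $u'\in\Delta'$. The cubes $u$ and $\iota u'$ agree at all $S\supseteq I$. If $V$ is an inner word, $\bar u\in\Delta$ and $w\in K'$, then
\[
 V_{\bar u}(\iota w)=\iota\bigl(V_{\bar u'}(w)\bigr)\in K_I,
\]
since the two sides agree at $S\supseteq I$ and are trivial elsewhere. Hence $K_I$ is invariant under $\inn\Delta$.
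\end{proof}

Let $\Theta$ be the product of all $K_I$ with $2\le|I|\le n$. It is a stable normal subloop of $\Delta$, and its elements are trivial at all sets of size at most one.

\begin{lemma}\label{Lm:Theta}
If $A_{N/I}=1$ whenever $2\le|I|\le n$, then $\Top\Theta=1$.
\end{lemma}
\begin{proof}
List the sets in question as $J_1,\dots,J_t$ by nondecreasing size. Put $\Theta_j=K_{J_j}\cdots K_{J_t}$ and $\Theta_{t+1}=1$. It suffices to show that $q^{[N]}\in\Theta_j$ implies $q^{[N]}\in\Theta_{j+1}$.

Write $q^{[N]}=vw$ with $v\in K_{J_j}$ and $w\in\Theta_{j+1}$. No later set is contained in $J_j$, so $w$ is trivial at $J_j$. So is $q^{[N]}$, and hence so is $v$. Consider a nontrivial factor $c^{[J]}\in K_{J_j}$ of the normal form of $v$. We have $J\supseteq J_j$ by Lemma \ref{Lm:K}(ii). Next, $J\ne J_j$ because $v_{J_j}=1$, and $J\ne N$ because $\Top{K_{J_j}}=1$. Thus $J$ comes later in the list. By Lemma \ref{Lm:Top} we have $c\in A_J$, so $c^{[J]}\in K_J\subseteq\Theta_{j+1}$. Therefore $v\in\Theta_{j+1}$.
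\end{proof}

\subsection{Words that generate inner mapping groups}

\begin{proof}[Proof of the first assertion of Theorem \ref{Th:Main}]
The right hand side of \eqref{Eq:Main} is contained in $A_N$ by Lemma \ref{Lm:HC}(iii),(iv). For the converse, Lemma \ref{Lm:HC}(ii) allows us to factor it out. We thus assume that the right hand side is trivial, and we prove $A_N=1$. By Lemma \ref{Lm:Theta}, $\Top\Theta=1$. Let $\equiv$ denote congruence modulo $\Theta$ in $\Delta$. We claim that
\begin{equation}\label{Eq:Key}
 W_{\bar u}(a^{[0]})\equiv W_{\bar x}(a)^{[0]},\qquad\text{where }\bar x=\bar u_{\{0\}},
\end{equation}
for all $W\in\W$, $\bar u\in\Delta$ and $a\in A_0$.

Since $W$ is inner, the left hand side depends only on the values of $\bar u$ at sets containing $0$. We may therefore replace each entry $u$ of $\bar u$ by the cube $S\mapsto u_{S\cup\{0\}}$. This cube lies in the stable subloop $\pi_0\Delta$, as one checks on generators. The nontrivial factors of its normal form are indexed by subsets of $\{1,\dots,n\}$. Those indexed by sets of size at least two lie in $\Theta$, by Lemmas \ref{Lm:Top} and \ref{Lm:K}(i). After deleting them, we may assume that
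\[
 \bar u=(\cdots(\bar x\,\bar b_1^{[1]})\cdots)\,\bar b_n^{[n]}\qquad\text{with }\bar b_i\in A_i.
\]

Put $w=W_{\bar u}(a^{[0]})$ and $e=W_{\bar x}(a)$. Lemma \ref{Lm:Diff}(iv), formula \eqref{Eq:Box} and our assumption give
\[
 \partial w=W_{\bar x}(a;\bar b_1,\dots,\bar b_n)=1 .
\]
We have $w_{\{0\}}=e$, and $w$ is trivial at $\emptyset,\{1\},\dots,\{n\}$. The normal form of $w$ thus shows that $w\equiv w'=e^{[0]}q^{[N]}$ for some $q\in A_N$. As $\Theta$ is stable, every $\partial_i$ preserves $\equiv$. Hence $(\partial w')^{[N]}\equiv(\partial w)^{[N]}=1$, and $\Top\Theta=1$ yields $\partial w'=1$. Also $\partial e^{[0]}=1$ by Lemma \ref{Lm:Diff}(iii), since $n\ge1$. Lemma \ref{Lm:Diff}(ii) now gives $w'=e^{[0]}$, and \eqref{Eq:Key} is proved.

Consider the subloop $H=\{a^{[0]};\ a\in A_0\}\,\Theta$ of $\Delta$. Since $W_{\bar x}(A_0)=A_0$, it follows from \eqref{Eq:Key} that every instance of a word from $\W$ in the loop $\Delta/\Theta\in\V$ maps $H/\Theta$ onto itself. These instances generate a group containing $\inn{\Delta/\Theta}$. Thus $H\unlhd\Delta$.

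Every generator $u$ of $\Delta$ is congruent to $\pi_0u$ modulo $H$, so the same holds for all $u\in\Delta$. For $q\in A_N$ we get $q^{[N]}\in H$, say $q^{[N]}=a^{[0]}\theta$ with $\theta\in\Theta$. Evaluation at $\{0\}$ gives $a=1$. Hence $q\in\Top\Theta=1$.
\end{proof}

\subsection{Arbitrary sets of words}

\begin{proof}[Proof of the second assertion of Theorem \ref{Th:Main}]
Let $n\ge2$, and keep the assumptions and the notation of the preceding proof. The derivation of \eqref{Eq:Key} used only that the words of $\W$ are inner. It suffices to extend \eqref{Eq:Key} to all inner words, for then $H\unlhd\Delta$ and we finish as before. Consider the following normal subloops of $\Delta$:
\[
 K=\{u\in\Delta;\ \pi_0u=1\},\qquad B=\{u\in\Delta;\ u_{\{0\}}=1\},\qquad C=\{q^{[N]};\ q\in A_N\}.
\]

For every $i$ we have $[A_N,A_i]\subseteq[A_{N\setminus\{i\}},A_i]=1$, so $[A_N,A_1\cdots A_n]=1$. For every $u\in\Delta$, the values $u_N$ and $u_{\{0\}}$ are congruent modulo $A_1\cdots A_n$. In particular, $b_N\in A_1\cdots A_n$ for $b\in B$. By Lemma \ref{Lm:HC}(iii), applied in $Q$, we get $W_{\bar u\bar b}(y)=W_{\bar u}(y)$ for all $W\in\W$, $\bar u\in\Delta$, $\bar b\in B$ and $y\in C$. The case $n=1$ of \eqref{Eq:Main}, applied in $\Delta$, yields $[C,B]_\Delta=1$.

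Fix $W\in\W$, $a\in A_0$ and $\bar x\in Q$, and put $p(y,\bar b)=W_{\bar x\bar b}(a^{[0]}y)/W_{\bar x}(a^{[0]}y)$. The polynomial $p(y,\bar b)/p(1,\bar b)$ of $\Delta$ is absorbing in $y$, $\bar b$. For $y\in C$ and $\bar b\in B$ we therefore have $p(y,\bar b)=p(1,\bar b)$, and this cube lies in $\Theta$ by \eqref{Eq:Key}.

By Lemma \ref{Lm:NF}, every $w\in K$ is congruent modulo $\Theta$ to some $a^{[0]}y$ with $a\in A_0$, $y\in C$. Every $\bar u\in\Delta$ equals $\bar x\bar b$ with $\bar x=\bar u_{\{0\}}$ and $\bar b\in B$. Consequently, modulo $\Theta$, the cube $W_{\bar u}(w)$ does not change when $\bar u$ is changed modulo $B$. Another use of the case $n=1$ gives $[K,B]_\Delta\subseteq\Theta$. For any inner word $V$, Lemma \ref{Lm:HC}(iii) now shows that $V_{\bar x\bar b}(a^{[0]})/V_{\bar x}(a^{[0]})\in\Theta$. This is \eqref{Eq:Key} for $V$.
\end{proof}

\section{Identities for supernilpotent loops}\label{Sc:Basis}

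Write $\Gamma_j=\Gamma_j(Q)$, and let $X_j$ be the set of values of the terms from $\C_j$ in $Q$. Repeated use of Lemma \ref{Lm:HC}(iv) gives
\begin{equation}\label{Eq:Sum}
 [\Gamma_{j_0},\dots,\Gamma_{j_n}]\subseteq\Gamma_{j_0+\dots+j_n}.
\end{equation}
Since derivatives are absorbing, $X_j\subseteq\Gamma_j$ by induction on $j$. By Theorem \ref{Th:Main} with $n=1$, a normal subloop $A$ is central iff $[A,Q]=1$. In particular, $\Gamma_j/\Gamma_{j+1}$ is central in $Q/\Gamma_{j+1}$.

\begin{lemma}\label{Lm:Powers}
The image of $X_j$ in the abelian group $\Gamma_j/\Gamma_{j+1}$ is closed under integer powers.
\end{lemma}
\begin{proof}
We use induction on $j$, noting that $X_1=Q$. For $j>1$, an element of $X_j$ has the form $p(a)$, where $p(z)=W_{\bar x}(z;\bar b_1,\dots,\bar b_n)$, $a\in X_{j_0}$ and $\bar b_i\in X_{j_i}$, as in the definition of $\C_j$. The expression $p(zz')/(p(z)p(z'))$ is absorbing in $z,z',\bar b_1,\dots,\bar b_n$. By \eqref{Eq:Sum}, it lies in $\Gamma_{j+1}$ for $z,z'\in\Gamma_{j_0}$. Similarly, $p(\Gamma_{j_0})\subseteq\Gamma_j$ and $p(\Gamma_{j_0+1})\subseteq\Gamma_{j+1}$. So $p$ induces a homomorphism $\Gamma_{j_0}/\Gamma_{j_0+1}\to\Gamma_j/\Gamma_{j+1}$. Since $p(X_{j_0})\subseteq X_j$ and $j_0<j$, the claim follows.
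\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Basis}]
We use induction on $m$, the case $m=1$ being trivial. Let $m\ge2$. After factoring out $\Ng{X_m}$, we may assume that $X_m=\{1\}$, and we must prove $\Gamma_m=1$.

For $a\in X_{m-1}$, $\bar b\in Q$ and each of the three standard words $W$, we have $W_{\bar b}(a)/a=W_{\bar 1}(a;\bar b)\in X_m$. Hence $X_{m-1}\subseteq Z(Q)$. By the induction hypothesis, $\Gamma_{m-1}\subseteq Z(Q)$, that is, $[\Gamma_{m-1},Q]=1$.

We claim that $[\Gamma_{j_0},\dots,\Gamma_{j_n}]=1$ whenever $1\le n<m$ and $j_0+\dots+j_n\ge m$. The choice $n=m-1$, $j_0=\dots=j_n=1$ then finishes the proof. In a counterexample, all $j_i$ are smaller than $m-1$, by Lemma \ref{Lm:HC}(i). We can thus choose a counterexample with the least $n$ and, subject to that, with the largest sum $j_0+\dots+j_n$.

By the induction hypothesis, $\Gamma_{j_i}=\Ng{X_{j_i}}$. Lemma \ref{Lm:HC}(v) provides $e_i\in X_{j_i}$ such that the subloops $A_i=\Ng{e_i}$ satisfy $[A_0,\dots,A_n]\ne1$. The nested commutators in \eqref{Eq:Main} vanish by \eqref{Eq:Sum} and the minimality of $n$. So Theorem \ref{Th:Main} yields
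\[
 d=W_{\bar x}(a;\bar b_1,\dots,\bar b_n)\ne1
\]
for a standard word $W$ and some $\bar x\in Q$, $a\in A_0$, $\bar b_i\in A_i$.

The value $d$ does not change if we replace $\bar b_i$ by $\bar b_i\bar y$ with $\bar y\in\Gamma_{j_i+1}$. Indeed, the quotient of the two values is absorbing in $\bar y$ and the other $n$ arguments. It therefore lies in $[\Gamma_{j_0},\dots,\Gamma_{j_i+1},\dots,\Gamma_{j_n}]$, which is trivial by the maximality of the sum. The same applies to $a$.

Since $e_i$ is central modulo $\Gamma_{j_i+1}$, every element of $A_i$ is congruent modulo $\Gamma_{j_i+1}$ to a power of $e_i$, and so to an element of $X_{j_i}$ by Lemma \ref{Lm:Powers}. Replacing the arguments one by one, we get $d\in X_m$, a contradiction.
\end{proof}

We have made no effort to keep $\C_m$ small; for $k=3$ the basis in \cite{SV3} is much shorter.

\begin{problem}
What is the least number of variables needed in an equational basis for $k$-supernilpotent loops?
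\end{problem}

\section{Supernilpotency and the multiplication group}\label{Sc:Mlt}

Let $A\unlhd Q$, $G=\mlt Q$ and $D=\dis A$. The orbits of a normal subgroup $Z$ of $G$ form a $G$-invariant partition of $Q$, so they are the cosets of a normal subloop $Z(1)$. The orbits of $D$ are the cosets of $A$. For any quotient $\tilde Q$ of $Q$, the natural epimorphism $G\to\mlt{\tilde Q}$ maps $D$ onto $\dis{\tilde A}$, where $\tilde A$ is the image of $A$.

Cubes in $G$ act on cubes in $Q$ by $h(u)_S=h_S(u_S)$. We will enclose $\Delta(A,\dots,A)$ in a set of cubes defined by the group $D$.

\subsection{Cubes of a filtration}

By a \emph{filtration} we mean a chain $F$ of normal subgroups $D=F_0=F_1\ge F_2\ge\cdots$ of $G$ such that $[F_i,F_j]\le F_{i+j}$. Let $H(F)$ be the group generated by all $N$-cubes $g^{[I]}$ with $g\in F_{|I|}$. An \emph{$F$-cube} is a cube $h(x)$, where $h\in H(F)$ and $x\in Q$ is constant. All values of an $F$-cube lie in one coset of $A$. The groups $H(F)$ are the cube groups of Host and Kra \cite{HK}, and the next lemma is standard in their theory, cf.\ \cite[Appendix E]{GT}.

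A \emph{face} is a family of subsets of $N$ obtained by prescribing, for some directions, whether they belong to the subset or not. We write cubes on a disjoint union $N\sqcup N$ as $(w_{S,T})_{S,T\subseteq N}$.

\begin{lemma}\label{Lm:HK}
Let $F$ be a filtration.
\begin{enumerate}
\item[(i)] The class of $F$-cubes is closed under the action of constants $g\in G$, restriction to faces, addition of directions on which the cube does not depend, and passing from $(w_{S,T})$ to the diagonal $(w_{S,S})$.
\item[(ii)] If $F$-cubes $u$, $v$ agree at all proper subsets of $I\neq\emptyset$, then $v_I\in F_{|I|}(u_I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Constants from $G$ normalize $H(F)$. Each of the other operations turns $g^{[I]}$ into the identity or into some $g^{[I']}$ with $|I'|\le|I|$.

(ii) By (i), we may assume that $I=N$. Acting by an element of $H(F)$, we may also assume that $u$ is a constant $x$. Let $H_j$ be generated by all $g^{[I_k]}$ with $k\ge j$ and $g\in F_{|I_k|}$, where $I_1,\dots,I_r$ are as in Lemma \ref{Lm:NF}. The identity $[f^{[J]},g^{[J']}]=[f,g]^{[J\cup J']}$ shows that $H_j\unlhd H(F)$. Hence
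\[
 v=g_r^{[I_r]}\cdots g_1^{[I_1]}(y)\qquad\text{for some }g_j\in F_{|I_j|},\ y\in Q.
\]
Evaluating successively at $I_1,\dots,I_{r-1}$, we find that $g_1(y)=x$ and $g_j(x)=x$ for $1<j<r$. Thus $v_N=g_r(x)$.
\end{proof}

Suppose now that $Z\unlhd G$ is contained in the center of $D$. If an element of $Z$ fixes one point of a coset of $A$, then it fixes the coset pointwise. Every cube $z$ in the abelian group $Z$ has a unique expansion $z=\prod_I\hat z_I^{[I]}$ with \emph{coefficients} $\hat z_I\in Z$. We write $\deg z\le d$ if $\hat z_I=1$ for all $|I|>d$.

\begin{lemma}\label{Lm:Degree}
Suppose that $Z\le F_d$ and $F_{d+1}=1$. Let $u$ be an $F$-cube with values in a coset $X$ of $A$, and let $z$ be a cube in $Z$. Then $z(u)$ is an $F$-cube if and only if $\hat z_I$ acts trivially on $X$ whenever $|I|>d$.
\end{lemma}
\begin{proof}
The factors with $|I|\le d$ belong to $H(F)$, so we may delete them. Sufficiency is now clear. For necessity, let $I$ be minimal such that $\hat z_I$ acts nontrivially on $X$. Then $u$ and $z(u)$ agree at all proper subsets of $I$. By Lemma \ref{Lm:HK}(ii) they agree at $I$. So $\hat z_I$ fixes $u_I\in X$, a contradiction.
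\end{proof}

As $D$ centralizes $Z$, the automorphisms $\lambda(g)=L_xgL_x^{-1}$ and $\rho(g)=R_ygR_y^{-1}$ of $Z$ depend only on the cosets $xA$ and $yA$. Consequently, if $u$ is a cube with values in $xA$, $v$ is a cube with values in $yA$, and $z$, $z'$ are cubes in $Z$, then
\begin{equation}\label{Eq:Shift}
 z(u)\cdot z'(v)=\bigl(\rho(z)\lambda(z')\bigr)(uv).
\end{equation}
Here $\lambda$ and $\rho$ are applied pointwise, and they preserve degrees.

\subsection{The logarithmic filtration}

From now on, let
\[
 F_0=D,\qquad F_m=D_{1+\lceil\log_2m\rceil}\quad(m\ge1).
\]
This is a filtration, since $[D_i,D_j]\le D_{i+j}$ and $i+j\le2\max(i,j)$.

\begin{proposition}\label{Pr:Subloop}
If $D$ is nilpotent, then the $F$-cubes on any set of directions form a subloop.
\end{proposition}
\begin{proof}
We use induction on the class $c$ of $D$. If $c=0$, the $F$-cubes are the constants. Let $c\ge1$, $Z=D_c$ and $s=2^{c-1}$, so that $F_s=Z$ and $F_{s+1}=1$. Put $\tilde Q=Q/Z(1)$. The image $\tilde F$ of $F$ is the logarithmic filtration for $\tilde A$, so $\tilde F$-cubes form a subloop by the induction hypothesis. Every $\tilde F$-cube lifts to an $F$-cube, and two cubes with the same image in $\tilde Q$ differ by the action of a cube in $Z$.

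\emph{Products, $c=1$.} Every $F$-cube has the form $z(x)$ with $x$ constant and $\deg z\le1$. Such cubes are closed under products by \eqref{Eq:Shift}.

\emph{Products, $c\ge2$.} Let $t=s/2$, so that $F_m=Z$ for $t<m\le s$. Put $F'_m=F_m$ for $m\le t+1$, and $F'_m=1$ for $m>t+1$. We check that $F'$ is a filtration. Suppose that $i,j\ge1$ and $i+j\ge t+2$, and let $p=\lceil\log_2i\rceil$, $q=\lceil\log_2j\rceil$. Then $t+2\le2^p+2^q\le2^{p+q}+1$. Hence $p+q\ge c-1$ and $[F_i,F_j]\le D_{p+q+2}=1$, as required.

Since $Z$ is central in $D$, every $F$-cube has the form $z(u)$, where $u$ is an $F'$-cube and $\deg z\le s$. By \eqref{Eq:Shift}, it is enough to show that the product of two $F'$-cubes $u$, $v$ on $N$ is an $F$-cube. This product is the diagonal of the cube
\[
 w_{S,T}=u_S\,v_T
\]
on $N\sqcup N$, so it suffices to show that $w$ is an $F$-cube. The values of $w$ lie in a single coset $X$ of $A$. Its image in $\tilde Q$ is a product of two $\tilde F$-cubes, hence an $\tilde F$-cube. The image of $F'$ is also $\tilde F$, so $w=z(w')$ for an $F'$-cube $w'$ and a cube $z$ in $Z$. By Lemma \ref{Lm:Degree}, we need to prove that $\hat z_{I,J}$ acts trivially on $X$ whenever $|I|+|J|>2t$. One of the sets $I$, $J$ has more than $t$ elements. We assume that $|J|\ge t+1$; the other case is dual, with right translations in place of left ones.

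Suppose first that $I=\emptyset$, so $|J|>2t\ge t+1$. On the face $S=\emptyset$, the cube $w$ equals $L_{u_\emptyset}(v)$, which is an $F'$-cube. The restriction of $w'$ is an $F'$-cube, too. Lemma \ref{Lm:Degree}, applied to $F'$ with $d=t+1$, shows that $\hat z_{\emptyset,J}$ acts trivially on $X$.

Now let $i\in I$ and $I_0=I\setminus\{i\}$. Consider the face on which $S\in\{I_0,I\}$ and $T$ is arbitrary. There $w$ equals
\[
 g^{[i]}\bigl(L_{u_{I_0}}(v)\bigr),\qquad\text{where }g=L_{u_I}L_{u_{I_0}}^{-1}\in D=F'_1 ,
\]
and where $i$ is the direction from the first copy of $N$. This is again an $F'$-cube. The coefficient at $(\{i\},J)$ of the restriction of $z$ to this face is
\[
 \prod_{I'\subseteq I_0}\hat z_{I'\cup\{i\},J}.
\]
Since $1+|J|>t+1$, it acts trivially on $X$ by Lemma \ref{Lm:Degree}. By induction on $|I|$, with $J$ fixed, we conclude that $\hat z_{I,J}$ acts trivially on $X$ for every nonempty $I$.

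\emph{Divisions.} Let $u$, $w$ be $F$-cubes. By the induction hypothesis, there is an $F$-cube $v$ such that $uv$ and $w$ have the same image in $\tilde Q$. Write $w=z(uv)$. We already know that $uv$ is an $F$-cube, so Lemma \ref{Lm:Degree} lets us choose $z$ with $\deg z\le s$. By \eqref{Eq:Shift}, $u\ldiv w=\lambda^{-1}(z)(v)$, which is an $F$-cube. Right division is dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Mlt}(i),(ii)]
(i) Let $|N|=m$ and $\Delta=\Delta(A,\dots,A)$. For $I\subseteq N$, let $P_I$ be the group of all $g\in G$ such that $g^{[I]}$ maps $\Delta$ onto itself. Then $P_\emptyset=G$ and $[P_I,P_J]\le P_{I\cup J}$; in particular $P_I\unlhd G$. If $x/y\in A$, then $u=(x/y)^{[i]}y\in\Delta$, and $(L_xL_y^{-1})^{[i]}$ acts on cubes as $L_uL_y^{-1}$. The same works for right translations. Hence $D\le P_{\{i\}}$ for all $i$, and so $D_m\le P_N$. For $g\in D_m$ we get $g(1)^{[N]}=g^{[N]}(1)\in\Delta$, that is, $g(1)\in\Gamma_m(A)$.

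For the second inclusion, we pass to $Q/F_m(1)$ and assume that $F_m=1$. Then $D$ is nilpotent. The generators $x$ and $a^{[i]}=L_a^{[i]}(1)$ of $\Delta$ are $F$-cubes, so $\Delta$ consists of $F$-cubes by Proposition \ref{Pr:Subloop}. If $q^{[N]}\in\Delta$, then Lemma \ref{Lm:HK}(ii), applied to $1$ and $q^{[N]}$, gives $q=1$.

(ii) If $D_{c+1}=1$, then $\Gamma_{2^{c-1}+1}(A)\subseteq D_{c+1}(1)=1$ by (i). If $\Gamma_{s+1}(A)=1$, then $D_{s+1}$ fixes $1$. Being normal in the transitive group $G$, it is trivial.
\end{proof}

\section{Examples and counterexamples}\label{Sc:Examples}

Both families of examples come from the circle operation on a nonassociative algebra. The bound $2^{c-1}$ has a classical counterpart there: an algebra whose multiplication algebra is nilpotent is itself nilpotent, with an exponential loss in the index \cite[Chapter II]{Sch}.

\begin{construction}\label{Co:Circle}
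Let $R$ be an algebra over $\Z_p$ with a finite ordered basis, in which the product of two basis vectors is either zero or a basis vector larger than both. Put $x\circ y=x+y+xy$. The coordinate of $x\circ y$ at a basis vector $e$ is
\begin{equation}\label{Eq:Coord}
 (x\circ y)_e=x_e+y_e+\sum_{e'e''=e}x_{e'}y_{e''}.
\end{equation}
These equations can be solved recursively for $x$ or for $y$. So $Q=(R,\circ)$ is a loop with identity element $0$.

A \emph{weight} assigns an integer $\omega(e)\ge0$ to every basis vector so that $\omega(e'e'')\ge\omega(e')+\omega(e'')$ whenever $e'e''\ne0$. The span $R_m$ of the basis vectors of weight at least $m$ is an ideal of $R$, hence a normal subloop of $Q$.
\end{construction}

\begin{lemma}\label{Lm:Circle}
The following holds in Construction \ref{Co:Circle}.
\begin{enumerate}
\item[(i)] $\Gamma_m(R_1)\subseteq R_m$ for every weight and every $m\ge1$.
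\item[(ii)] Suppose that $e'e''=e$, $e''e'=0$, and that $(e'+e'')e=0$ or $e(e'+e'')=0$. If $e'\in B\unlhd Q$ and $e''\in C\unlhd Q$, then $e\in[B,C]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $|N|=m$. Each coordinate of an $N$-cube is given by a unique multilinear polynomial in the characteristic vector of $S\subseteq N$. Consider the cubes whose $e$-coordinate has degree at most $\omega(e)$, for every $e$. By \eqref{Eq:Coord} they form a subloop, and this subloop contains the generators of $\Delta(R_1,\dots,R_1)$. The $e$-coordinate of $q^{[N]}$ has degree $m$ unless $q_e=0$. Now use Lemma \ref{Lm:Top}.

(ii) We have $e=(e''\circ e')\ldiv(e'\circ e'')$ in the first case and $e=(e'\circ e'')/(e''\circ e')$ in the second. Both terms are absorbing.
\end{proof}

The first example proves Theorem \ref{Th:Mlt}(iii).

\begin{example}\label{Ex:Tree}
Let $1\le c\le s\le2^{c-1}$. There is a rooted tree of height $c-1$ with $s$ leaves in which every inner vertex has a left and a right child: start from such a tree with $c$ leaves, and repeatedly split a leaf of depth less than $c-1$. Take the vertices as a basis of $R$. The product of a left child with its right sibling is their parent, and all other products are zero. Let $\omega(e)$ be the number of leaves of the subtree rooted at $e$.

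We have $R_1=R$ and $R_{s+1}=0$, so $\Gamma_{s+1}(Q)$ is trivial. By Lemma \ref{Lm:Circle}(ii) and \eqref{Eq:Sum}, every vertex $e$ lies in $\Gamma_{\omega(e)}(Q)$. The root thus lies in $\Gamma_s(Q)$, and the class of supernilpotency is exactly $s$.

For $1\le i\le c+1$, let $V_i$ be spanned by the vertices of depth at most $c-i$. The translations of $Q$ are affine mappings whose linear parts act trivially on all factors $V_i/V_{i+1}$. Representing affine mappings linearly on $V_0=\Z_p\oplus R$, we embed $\mlt Q$ in a group of block unitriangular matrices with $c+1$ diagonal blocks. Its class is therefore at most $c$. On the other hand, applying Lemma \ref{Lm:Circle}(ii) along a longest branch, we see that the root lies in $[\dots[[Q,Q],Q]\dots,Q]$, with $c$ copies of $Q$. So the class of central nilpotency of $Q$ is at least $c$. By a theorem of Bruck \cite{Br} (see also \cite[Theorem 1.1]{SS}), this class does not exceed the class of $\mlt Q$. Hence $\mlt Q$ has class exactly $c$.
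\end{example}

In the second example, a commutator is produced by a long chain of multiplications that no short term can follow.

\begin{example}\label{Ex:Path}
Let $R$ have the basis $f,g,e_0,\dots,e_m$. Choose $h_1,\dots,h_m\in\{f,g\}$ with $h_1=g$, and let $n$ be the number of indices $i$ with $h_i=g$. The nonzero products of basis vectors are
\[
 h_ie_{i-1}=e_i\quad(i\text{ odd}),\qquad e_{i-1}h_i=e_i\quad(i\text{ even}),
\]
for $1\le i\le m$. Put $\omega(f)=0$, $\omega(g)=1$, $\omega(e_i)=1+|\{j\le i;\ h_j=g\}|$, and $A=R_1$. Lemma \ref{Lm:Circle}(ii) gives $e_i\in\Gamma_{\omega(e_i)}(A)$ by induction on $i$. Therefore
\begin{equation}\label{Eq:Path}
 e_m\in\Gamma_{n+1}(A)\subseteq R_{n+1}.
\end{equation}
Let $Q^*$ be the subloop spanned by all basis vectors except $e_0$, and let $A^*=A\cap Q^*$. In $Q^*$ we can lower the weights of $e_1,\dots,e_m$ by one. They remain positive and become at most $n$. By Lemma \ref{Lm:Circle}(i), the commutator $\Gamma_{n+1}(A^*)$, calculated in $Q^*$, is trivial.

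Finally, let $\xi,\eta$ lie in the span of $f,g$, and let $v,w$ lie in the span of $e_0,\dots,e_m$. Then
\[
 (\xi+v)\circ(\eta+w)=(\xi+\eta)+(1+\rho_\eta)v+(1+\lambda_\xi)w,
\]
where $\rho_\eta v=v\eta$ and $\lambda_\xi w=\xi w$. The operators $\rho_\eta$ and $\lambda_\xi$ raise indices by one, and their squares vanish because of parity. So the inverses of $1+\rho_\eta$ and $1+\lambda_\xi$ are $1-\rho_\eta$ and $1-\lambda_\xi$. It follows that for each of the three loop operations, the $e_i$-coordinate of the result depends only on the coordinates of the arguments at $f$, $g$, $e_{i-2}$, $e_{i-1}$, $e_i$. The coordinates at $f$ and $g$ are simply added or subtracted. Hence, for a term of depth less than $m/2$, the $e_m$-coordinate of its value does not depend on the $e_0$-coordinates of its arguments.
\end{example}

\begin{proof}[Proof of Theorem \ref{Th:NoTerms}]
Let $n=1$ in case (i), and suppose that the assertion fails. Then $\mathcal T(A,Q)\subseteq\Gamma_{n+1}(A)$ for every finite loop $Q$ and every $A\unlhd Q$. Choose $m>n$ larger than twice the depth of every term in $\mathcal T$. Consider Example \ref{Ex:Path} with exactly $n$ of the $h_i$ equal to $g$, and with $h_m=g$ if $n\ge2$.

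We have $\mathcal T(A^*,Q^*)\subseteq\{0\}$. Deleting the $e_0$-coordinate maps $Q$ into $Q^*$ and $A$ into $A^*$. By the last sentence of the example, every element of $\mathcal T(A,Q)$ thus has zero $e_m$-coordinate. It also lies in $R_{n+1}$ by \eqref{Eq:Path}.

If $n\ge2$, then $R_{n+1}$ is spanned by $e_m$, so $\Ng{\mathcal T(A,Q)}$ is trivial. If $n=1$, then $R_2$ is spanned by $e_1,\dots,e_m$, so $\mathcal T(A,Q)$ lies in the span of $e_1,\dots,e_{m-1}$, which is a subloop. In both cases the subloop in question misses $e_m\in\Gamma_{n+1}(A)$, a contradiction.
\end{proof}

\end{document}
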